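\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}_u}
\newcommand{\X}{\bm{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{An isoperimetric inequality for extremes of Gaussian and chi fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $Z$ be an isotropic Gaussian or $\chi$-field on $\R^n$, $n\ge3$. We prove that, at every sufficiently high level, the ball is the unique minimizer of the excursion probability of $Z$ among all compact index sets of a given volume. The result covers all $C^1$ fields with nondegenerate correlations, as well as the Mat\'ern and powered exponential fields of any roughness. For merely continuous fields it holds up to an exponentially small relative error. In the plane it holds for nondegenerate $C^2$ fields. The proof rests on a Brunn--Minkowski type inequality in which one summand is an arbitrary small compact set, rotated at random.
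\end{abstract}

\section{Introduction}
This paper answers two questions about the shape of an index set.

\medskip\noindent
(i) Let $Z$ be an isotropic Gaussian or $\chi$-field on $\R^n$. Which compact sets $A$ of a prescribed volume minimize
\begin{equation}\label{Q}
\Q(A)=\PP\Big(\max_{t\in A}Z(t)\ge u\Big)\,?
\end{equation}
We show that the ball is the only minimizer, at every level $u$ above a threshold that does not depend on $A$.

\medskip\noindent
(ii) Let $K\subset\R^n$ be compact, and let $d\rho$ be the Haar probability measure on $O(n)$. Which compact sets $A$ of a prescribed volume minimize
\begin{equation}\label{V}
V_K(A)=\int_{O(n)}|A+\rho K|\,d\rho\,?
\end{equation}
For $n\ge3$ we show that the ball is a minimizer for \emph{every} $K$ of small diameter. This is the geometric fact behind (i), where $K$ is a cluster of the excursion set.

\medskip
For question (i), the available results are asymptotic and treat one set at a time. The theory of Pickands \cite{Pi69} and Piterbarg \cite{Pi96} gives the leading term of (\ref{Q}) for locally stationary fields. Qiao \cite{Qiao} extends it to Gaussian and cross-dependent $\chi$-fields on manifolds of positive reach, and that paper is our starting point. For an isotropic field and a full-dimensional set, the leading term sees only the volume, so it cannot compare shapes. For smooth fields, further terms are given by Taylor, Takemura and Adler \cite{TTA} (see also Adler and Taylor \cite{AT}), and for some sets without positive reach by Aza\"is and Pham \cite{AP}. These expansions show that a fixed regular set other than a ball is eventually worse than the ball. The level at which this happens is not controlled as the set becomes irregular or approaches a ball, so they do not identify the minimizer at any fixed level.

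Exact answers are known in special situations. On the line, Slepian's inequality \cite{Sl} shows that intervals are optimal for decreasing covariances. For linear fields the problem reduces to Urysohn's inequality (see \cite{Sch}) or to isoperimetry on the sphere. Peres and Sousi \cite{PS} prove a related inequality for the Wiener sausage by rearrangement. We know of no earlier result that identifies the minimizer of (\ref{Q}) for a stationary field in dimension $n\ge2$. Our proof uses no symmetrization, and the covariance may oscillate and change sign.

For question (ii), the case of a ball $K$ is the Brunn--Minkowski inequality; see Cesaroni and Novaga \cite{CN} for its stability in this form. For two-point sets $K$, (ii) is the grasshopper problem. Goulko and Kent \cite{GK} showed that the disc does not solve it in the plane, however short the jump. Llamas et al.\ \cite{LK} traced this to the dimension by a linear stability analysis, and found numerically that the ball is optimal for short jumps in $\R^3$. The mean shadow inequality of Karasev, Petrunin and Plakhov \cite{KPP} corresponds to the limit in which $K$ is a long segment.

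Question (i) has a statistical meaning. In the signal plus noise model of \cite{Qiao}, the radius of a simultaneous confidence tube over $A$ is a quantile of $\max_AZ$. Our result says that, at high confidence levels, a spherical region gives the narrowest tube among regions of the same volume.

Three ideas in the proof are borrowed. Lower bounds from foliations go back, for nonlocal perimeters, to the calibrations of Cabr\'e \cite{Ca} and Pagliari \cite{Pa}. Compactness from chains of short steps is in the spirit of Bourgain, Brezis and Mironescu \cite{BBM}. The reduction to a spectral gap on the sphere follows Fuglede \cite{Fu} and Cicalese and Leonardi \cite{CL}. The new difficulty is that (\ref{V}) is not a pair interaction and $K$ has no regularity, while the estimates must hold for arbitrarily small perturbations of the ball.

Section~\ref{sec2} states the answer to (i) in Theorem~\ref{main}, with examples. Section~\ref{sec3} states the answer to (ii) in Theorem~\ref{geom}, with an application to max-stable fields. The proofs are in Section~\ref{sec4}, and Section~\ref{sec5} verifies our assumptions for rough fields.

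\section{Extremes of Gaussian and $\chi$ fields on sets of given volume}\label{sec2}
We write $|\cdot|$ for the Euclidean norm and for volume, $B(y,r)$ for closed balls, $B_r=B(0,r)$ and $B=B_1$. After rescaling the field we may assume that the prescribed volume is $|B|$. The distance from $A$ to the family of unit balls is measured by
\[
\gamma(A)=\min_{y\in\R^n}\int_{A\triangle B(y,1)}m(x-y)\,dx,\qquad m(x)=\min\big\{\big||x|-1\big|,\tfrac12\big\}.
\]

Let $\X:\R^n\to\R^p$ be a centered stationary Gaussian field with continuous paths. Put $\Sigma(t)=\EE\X(t)\X(0)^T$, and suppose that $\Sigma(0)=I_p$. Define
\[
Z(t)=\max_{v\in\mathbb V}\langle v,\X(t)\rangle,\qquad \Psi(u)=\PP(Z(0)\ge u).
\]
Here either $p=1$ and $\mathbb V=\{1\}$, so that $Z$ is Gaussian, or $\mathbb V=\mathbb S^{p-1}$, so that $Z=|\X|$ is a $\chi$-field. The components of $\X$ may be dependent at distinct points. We use the following assumptions.
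\begin{itemize}
\item[(A1)] The law of $Z$ is invariant under $O(n)$.
\item[(A2)] For every $\delta>0$, the operator norms satisfy $\sup_{|t|\ge\delta}\|\Sigma(t)\|<1$.
\item[(A3)] For every $\delta>0$, $\X$ has the law of a sum $\X'+\X''$ of independent centered stationary Gaussian fields, where the covariance of $\X'$ vanishes for $|t|\ge\delta$ and $\X''$ has $C^1$ paths.
\item[(A4)] $\X$ has $C^2$ paths, and for each $v\in\mathbb V$ the conditional covariance of $\nabla\langle v,\X\rangle(0)$ given $\X(0)$ is nonsingular.
\end{itemize}
Every $C^1$ field satisfies (A3), with $\X'=0$. Assumption (A4) is needed only in the plane.

\begin{theorem}\label{main}
Let $n\ge2$. Assume (A1) and (A2), and if $n=2$ assume also (A4). There are $c>0$ and $u_0$, depending only on the law of $\X$, such that the following hold for all $u\ge u_0$ and all compact $A\subset\R^n$ with $|A|=|B|$.
\begin{itemize}
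\item[(a)] $\Q(A)\ge\Q(B)+\big(c\gamma(A)-e^{-cu^2}\big)\Psi(u)$. In particular, $\Q(A)\ge(1-e^{-cu^2})\Q(B)$.
\item[(b)] If (A3) holds, then
\[
\Q(A)\ge\Q(B)+c\gamma(A)\Psi(u),
\]
and $\Q(A)=\Q(B)$ only when $A$ is a translate of $B$.
\end{itemize}
\end{theorem}

\begin{remark}
The set $A$ need not have positive reach or finite perimeter, and its diameter is unrestricted. Local stationarity is not assumed. The level $u_0$ comes from a compactness argument and is not explicit. We do not settle the problem at low levels, or for rough fields in the plane.
\end{remark}

Let $z_\alpha(A)=\inf\{u:\Q(A)\le\alpha\}$ be the radius of the confidence tube over $A$. If $\Q(A)\le\alpha<\Psi(u_0)$, then $u>u_0$. This gives the following.

\begin{corollary}
In case (b), $z_\alpha(A)\ge z_\alpha(B)$ for all $\alpha<\Psi(u_0)$ and all compact $A$ with $|A|=|B|$.
\end{corollary}

\noindent{\bf Examples}. (i) A scalar isotropic field on $\R^n$, $n\ge2$, that is not constant in $t$ satisfies (A2), by the Bessel representation of its covariance. Thus part (a) holds for \emph{every} such continuous field when $n\ge3$, and part (b) holds for every such $C^2$ field when $n\ge2$.

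(ii) The covariances $e^{-|t|^\alpha}$, $0<\alpha\le2$, and all Mat\'ern covariances satisfy (A3); see Lemma~\ref{decomp}. For $n\ge3$, part (b) applies to these fields and to the $\chi$-fields built from independent copies of them.

(iii) Let $Y$ be an isotropic $C^3$ Gaussian field with a positive spectral density. A suitable multiple of $\nabla Y$ is a cross-dependent field that satisfies (A1)--(A4).

\section{Hitting measures of small sets}\label{sec3}
A \emph{placement} of $K$ is a pair $(t,\rho)\in\R^n\times O(n)$, and its \emph{copy} is $t+\rho K$. With the measure $dt\,d\rho$, the quantity $V_K(A)$ is the measure of the placements whose copy meets $A$. Fix $\kappa>0$ and consider two cases.
\begin{itemize}
\item[(B1)] $n\ge3$, and $K$ is any nonempty compact set.
\item[(B2)] $n=2$, $K$ is compact and convex, and every boundary point of $K$ lies on a disc of radius $\kappa\diam K$ contained in $K$.
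\end{itemize}

\begin{theorem}\label{geom}
There are $\eps_*,c>0$, depending only on $n$ (and on $\kappa$ if $n=2$), with the following property. If $K$ satisfies (B1) or (B2) and $\diam K\le\eps_*$, then every compact $A$ with $|A|=|B|$ satisfies
\[
V_K(A)\ge V_K(B)+c\,(\diam K)\,\gamma(A).
\]
\end{theorem}

\begin{remark}
By \cite{GK}, some restriction on $K$ is necessary in the plane. The theorem does not follow from the Brunn--Minkowski inequality, whose lower bound is the volume of the sum of two balls and is in general smaller than $V_K(B)$.
\end{remark}

For max-stable fields the theorem gives a comparison at all levels. Let $Y(x)=\max_i\xi_iF_i(x-t_i)$. Here $(\xi_i,t_i)$ is a Poisson process on $(0,\infty)\times\R^n$ with intensity $\xi^{-2}d\xi\,dt$, and the $F_i$ are independent copies of a bounded, nonnegative, upper semicontinuous random function $F$ with $O(n)$-invariant law.

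\begin{corollary}
If $n\ge3$ and the support of $F$ has diameter at most $\eps_*$, then $\max_AY$ is stochastically at least as large as $\max_BY$ for every compact $A$ with $|A|=|B|$.
\end{corollary}

\noindent Indeed, $-u\log\PP(\max_AY\le u)=\int_0^\infty\EE V_{\{F\ge s\}}(A)\,ds$.

\section{Proofs}\label{sec4}

\subsection{Geometric construction for the proof of Theorem~\ref{geom}}
In this subsection and the next, constants depend only on $n$ and $\kappa$ unless stated otherwise. Let $\eps=\diam K>0$ be small, and translate $K$ so that $0,z_1\in K$ with $|z_1|=\eps$. Let $w_K$ be the mean over $\Sp$ of the support function $h_K$. Then $c\eps\le w_K\le\eps$.

\medskip\noindent(i) {\em A Steiner formula with a smooth remainder.}

\begin{lemma}\label{steiner}
Let $W_\tau$ be convex bodies with smooth, positively curved boundaries, depending smoothly on $\tau$ in a neighborhood of a compact convex subset of $\R^k$. For every compact $K$ with $\eps$ small enough, the function
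\[
R(\tau)=V_K(W_\tau)-|W_\tau|-w_K\Per(W_\tau)
\]
has $C^{1,1}$ norm at most $C\eps^2$ on that subset. The constants depend only on the family $(W_\tau)$.
\end{lemma}

\begin{proof}
Let $x_\tau(e)$ be the boundary point with outer normal $e$, and let $J_\tau(e)\,de$ be the area element. In the coordinates $x_\tau(e)+\lambda e$, the body $W_\tau+z$ is given near $\partial W_\tau$ by $\lambda\le\lambda_z$, where $\lambda_z=\langle z,e\rangle+O(|z|^2)$ is smooth in $(\tau,e,z)$. Integrating the volume element in $\lambda$ gives
\[
|W_\tau+K|-|W_\tau|=\int_{\Sp}J_\tau U\,de,\qquad U(\tau,e)=\max_{z\in K}G_z(\tau,e),
\]
where $G_z-\langle z,e\rangle$ is smooth and vanishes to second order at $z=0$. The mean over $\rho$ of $\int J_\tau h_{\rho K}$ is $w_K\Per(W_\tau)$, so it suffices to bound $\int J_\tau(U-h_K)$. Both $U-h_K$ and its Lipschitz constant in $\tau$ are $O(\eps^2)$. It remains to show that second differences of $U$ in $\tau$, with step $\eta$, are $O(\eps^2|\eta|^2)$ in $L^1(de)$.

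Let $z$ attain the maximum at $(\tau,e)$. The second difference of $G_z$ is $O(\eps^2|\eta|^2)$, and that of $U$ exceeds it by $\sum_\pm(U-G_z)(\tau\pm\eta,e)\ge0$. Let $z'$ attain the maximum at $(\tau+\eta,e)$, and put $d=z'-z$ and $L=G_{z'}-G_z$. Then $L=\langle d,e\rangle+O(\eps|d|)$ in $C^2$, and $L(\tau,e)\le0\le L(\tau+\eta,e)$. Hence $|\langle d,e\rangle|\le C\eps|d|$, and the spherical gradient of $L$ has length at least $|d|/2$ near $e$. Since $|\partial_\tau L|\le C\eps|d|$, there is $e'$ within $\delta=C\eps|\eta|$ of $e$ such that
\[
(U-G_z)(\tau+\eta,e)=L(\tau+\eta,e)\le L(\tau,e')\le(U-G_z)(\tau,e').
\]
The function $(U-G_z)(\tau,\cdot)$ is nonnegative and $C\eps$-semiconvex. So the last term is at most $C$ times its mean over the cap of radius $2\delta$ about $e$, plus $C\eps\delta^2$. The mean of $G_z$ over that cap is $U(\tau,e)+O(\eps\delta^2)$. The cap mean of $U$, minus $U$, has integral zero over $e$. Thus the integral over $e$ of the left side is $O(\eps\delta^2)$. The same holds for $-\eta$.
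\end{proof}

\noindent(ii) {\em Selection of a point.} Fix a finite set $F\subset K$ containing $0$ and $z_1$, and write $w=w_F$. Let $(W_s)$ be an increasing family of convex bodies whose boundaries foliate $\R^n$. From each $t+\rho F$ select the point that is reached first. Our bodies will be balls, or small $C^2$ perturbations of balls of radius at least $1/2$, so ties have measure zero. The substitution $x=t+\rho z$ shows that the selected point has density
\[
H(x)=\sum_{z\in F}\int_{O(n)}\mathbf 1\big\{x+\rho(z'-z)\notin W_s\text{ for all }z'\in F\setminus\{z\}\big\}\,d\rho,\qquad x\in\partial W_s.
\]
Therefore
\begin{equation}\label{calib}
V_F(W_s)=\int_{W_s}H,\qquad V_K(A)=\int_AH+D,
\end{equation}
where $D\ge0$ is the measure of the placements whose copy of $K$ meets $A$ but whose selected point is not in $A$.

The value $H(x)$ depends only on the body through $x$, and it decreases when that body is enlarged. For a ball of radius $r$ we denote it by $g(r)$. Comparison with a half-space gives $g\ge1$. By (\ref{calib}), $g(r)=\frac{d}{dr}V_F(B_r)/\Per(B_r)$, so Lemma~\ref{steiner} gives
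\begin{equation}\label{g}
g(r)=1+\frac{(n-1)w}{r}+O(\eps^2),\qquad c\eps\le-g'(r)\le C\eps\qquad(\tfrac14\le r\le4).
\end{equation}

As our reference family we take $W_s=B((1-2s)_+y,s)$, and we average $H$ and $D$ over $y$ uniform in $B_{1/4}$. For $|x|\ge\frac12$ we have $H(x)=g(|x|)$. If a copy misses $B_{1/2}$, its selected point is the one nearest to the origin. For $|x|<\frac12$, the leaf through $x$ has $s\ge\frac23|x-y|$, so $0\le H(x)-1\le C\int_B(g(|y|)-1)\,dy\le C\eps$. Consequently
\begin{equation}\label{H}
1\le H\le1+C\eps,\qquad |H-g(1)|\le C\eps\,m\quad\text{on }\R^n.
\end{equation}

\noindent(iii) {\em Chains across a thin shell.} For an interval $J\subset[\frac34,\frac54]$, let $D_J$ be the part of $D$ in which the selected point has norm in $J$. For points $x,x'$ of norms $r,r'$ that make an angle $\ell$ at the origin, put
\[
\Gamma(r,r',\ell)=\int_{O(n)}\mathbf 1_{A^c}(\rho x)\mathbf 1_A(\rho x')\,d\rho .
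\]
This is continuous in $\ell$. For any points $x_0,\dots,x_k$ we have
\begin{equation}\label{tri}
\mathbf 1_{A^c}(x_0)\mathbf 1_A(x_k)\le\sum_{i<k}\mathbf 1_{A^c}(x_i)\mathbf 1_A(x_{i+1}).
\end{equation}
Averaging over rotations, we see that $\Gamma$ is subadditive along chains.

\begin{lemma}\label{shell}
There is $\sigma_0>0$ with the following property. Let $\eps\le\sigma\le\sigma_0$, $0<t\le\sigma_0\sigma$ and $J=[b,b+3t]\subset[\frac34,\frac54]$. If $n=2$, assume that $F$ is sufficiently dense in $K$, depending on $K$ and on a lower bound for $t$. Then for all $0\le\ell\le\sigma$,
\[
\mathcal I:=\int_b^{b+t}\int_{b+2t}^{b+3t}\Gamma(r,r',\ell)\,dr'\,dr\le C\sigma^2D_J/\eps .
\]
\end{lemma}

\begin{proof}
Put $\mu=t/(\Lambda\sigma)$. The large constant $\Lambda$ is chosen below, and $\sigma_0$ is chosen afterwards. Thus $\mu$ is small, $3t\le\mu$, and $\eps\mu\le t/\Lambda$. We first treat $n\ge3$.

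{\em Step 1: a convex function.} We work in the frame of $F$, where $y$ denotes the position of the origin. Let $d(y)$ be the distance from $y$ to $F$, and let $z(y)$ be the nearest point. The function $\psi(y)=\frac12(|y|^2-d(y)^2)$ is convex, with gradient $z(y)=y-d\nabla d$. For a test function $\zeta$ on $(\frac14,4)$, integration by parts gives
\[
\int\zeta(d)\,\Delta\psi=\int\big(n\zeta(d)+d\,\zeta'(d)\big)\,dy=-\Per(B)\int\zeta(r)r^ng'(r)\,dr .
\]
By (\ref{g}), the measure $\Delta\psi$ gives mass comparable to $\eps(r'-r)$ to each layer $\{r<d<r'\}$ in this range.

For a point $y'$ put $z'=z(y')$ and
\[
T(y)=\psi(y)-\psi(y')-\langle z',y-y'\rangle=\tfrac12\big(|y-z'|^2-d(y)^2\big),\qquad M_\mu(y')=\max_{B(y',\mu)}T.
\]
Since $T$ is convex and nonnegative, $M_\mu(y')$ is at least the mean of $T$ over $B(y',\mu)$, and at most $2^n$ times its mean over $B(y',2\mu)$. The former mean equals $(\Delta\psi*k)(y')$, where $k\ge0$ is a rescaled fixed kernel, supported in $B_\mu$ and of mass $c\mu^2$. Hence the integrals of $M_\mu$ and of $M_{10\mu}$ over the layer $\{|d(y')-b|\le\mu\}$ are both comparable to $\eps\mu^3$. For a large constant $C_0$, the part $Y$ of this layer on which $0<M_{10\mu}\le C_0M_\mu$ therefore satisfies
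\begin{equation}\label{Y}
\int_YM_\mu(y')\,dy'\ge c\eps\mu^3.
\end{equation}

{\em Step 2: a family of short steps.} Fix $y'\in Y$ and write $M=M_\mu(y')$, so that $M\le\eps\mu$. On $B(y',5\mu)$ we have $T\le C_0M$ and $|\nabla T|=|z(y)-z'|\le\min\{\eps,C_0M/\mu\}$. Also
\[
\langle\nabla T(y),y-z'\rangle=T+\tfrac12|\nabla T|^2 .
\]
So moving a distance at most $3\mu$ along a ray from $z'$, inside this ball, changes $T$ by at most $CM(\mu+\eps)\le M/10$.

Fix $r'\in J$. Project $y'$, and a point of $B(y',\mu)$ at which $T=M$, along such rays to the sphere $\{|y-z'|=r'\}$. The two projections lie in $B(y',4\mu)$. Hence on the cap that $B(y',5\mu)$ cuts from this sphere, each of the sets $\{T\le M/5\}$ and $\{T\ge4M/5\}$ has area at least $c\mu^{n-1}$. By the relative isoperimetric inequality and the coarea formula, the image of area under $T$ has density at least $c\mu^{n-1}/M$ on $[M/5,4M/5]$. We have $T=r'\tau-\tau^2/2$, where $\tau=r'-d(y)$. Thus the image of area under $\tau$ has density at least $c\mu^{n-1}/M$ on $[h,2h]$, where $h=3M/10$.

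At the points $y$ concerned, convexity gives $M/5\le T(y)\le5\mu|z(y)-z'|$. So the angle between $z(y)-y$ and $z'-y$ lies in $[cM/\mu,2\eps]$. Let $\Gamma_*(r,r')$ be the minimum of $\Gamma(r,r',\cdot)$ over this range; it depends on $y'$ through $M$.

A placement counts toward $D_J$ if $d(y)\in J$, the point $z(y)$ is placed outside $A$, and $z(y')$ is placed in $A$. Taking $y'$ uniform in $B(y,5\mu)$ and applying Fubini's theorem, we get
\begin{equation}\label{steps}
D_J\ge\frac c\mu\int_Y\frac{\mathcal I_*(y')}{M_\mu(y')}\,dy',\qquad
\mathcal I_*(y')=\iint_{r,r'\in J,\ h\le r'-r\le2h}\Gamma_*(r,r')\,dr\,dr'.
\end{equation}

{\em Step 3: chaining.} Fix $y'\in Y$ again. Given $r\in[b,b+t]$ and $r'\in[b+2t,b+3t]$, divide $[r,r']$ into $k$ equal steps $[r_i,r_{i+1}]$ of length in $[h,2h]$. Since $h\le t/\Lambda$, three values of $k$, all in $[t/2h,3t/h]$, suffice for all such pairs. Let $\ell_i$ be an angle that attains $\Gamma_*(r_i,r_{i+1})$. Then $\ell_i\le2\sigma$, and $\sum\ell_i\ge ct/\mu=c\Lambda\sigma\ge4\sigma$ if $\Lambda$ is large.

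As $n\ge3$, there is a geodesic polygon on $\Sp$ with sides $\ell_i$ whose endpoints are at any prescribed distance in $[0,4\sigma]$. Indeed, once the partial sum reaches $4\sigma$, no side exceeds half of it, and every distance from $0$ to that sum is attainable. Adding a side of length at most $2\sigma$ keeps all of $[0,4\sigma]$ attainable. By (\ref{tri}),
\[
\Gamma(r,r',\ell)\le\sum_{i<k}\Gamma_*(r_i,r_{i+1}).
\]
For fixed $k$ and $i$, the map $(r,r')\mapsto(r_i,r_{i+1})$ has Jacobian $1/k$. Hence $\mathcal I\le C(t/M)^2\mathcal I_*(y')$. With (\ref{Y}) and (\ref{steps}), this gives $D_J\ge c\eps\mu^2t^{-2}\mathcal I$, which is the claim.

{\em The plane.} Put $h=\eps\mu^2$ and $\ell_0=c\eps\mu$. Let $x$ be the point of a copy of $K$ nearest to the origin, with $|x|$ near $1$. By (B2), the copy contains every point whose norm is in $[|x|+h,|x|+2h]$ and whose angle with $x$ is at most $\ell_0$, with room to spare. Since $K$ is convex, the same is true for the selected point if $F$ is dense enough. As $g\ge1$,
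\[
D_J\ge\frac{c}{h\ell_0}\iint_{r,r'\in J,\ h\le r'-r\le2h}\int_0^{\ell_0}\Gamma(r,r',\ell')\,d\ell'\,dr\,dr'.
\]
Use the radial steps of Step 3 with $k$ even. Take the signed angles to be alternately $\ell/k+\xi$ and $\ell/k-\xi$, with $\xi$ uniform in $[-\ell_0/2,\ell_0/2]$. They sum to $\ell$, and they lie in $[-\ell_0,\ell_0]$ because $k\ell_0\ge c\Lambda\sigma\ge2\sigma$. Averaging over $\xi$ gives $\mathcal I\le C(t/h)^2hD_J$, which is again the claim.
\end{proof}

Let $k_\sigma$ denote the operator of averaging over caps of radius $\sigma$ in $\Sp$. Put $A_r(\theta)=\mathbf 1_A(r\theta)$. Averaging Lemma~\ref{shell} over $\ell$ gives
\begin{equation}\label{S}
\int_b^{b+t}\int_{b+2t}^{b+3t}\big\langle k_\sigma(1-A_r),A_{r'}\big\rangle_{L^2(\Sp)}\,dr'\,dr\le C\sigma^2D_J/\eps .
\end{equation}

\subsection{Proof of Theorem~\ref{geom}}
Suppose that the theorem fails. Then there are $K_j$ with $0<\eps_j\le1/j$, and compact sets $A_j$ of volume $|B|$, such that
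\[
V_{K_j}(A_j)<V_{K_j}(B)+\eps_j\gamma(A_j)/j .
\]
We drop the index $j$ and write $a^2=\gamma(A)$. Here $a>0$, since otherwise $A$ would contain a unit ball. Translate $A$ so that the minimum defining $\gamma(A)$ is attained at $y=0$, and put $U=\mathbf 1_A-\mathbf 1_B$. Choose $F$ so dense that $V_K(B)-V_F(B)\le\eps a^2/j$ and that Lemma~\ref{shell} applies for $t\ge a/j$. Then
\begin{equation}\label{contra}
V_K(A)-V_F(B)\le2\eps a^2/j,\qquad D\le C\eps a^2.
\end{equation}
The second bound follows from the first, (\ref{calib}), (\ref{H}) and $\int U=0$.

Let $\eta_\sigma$ be a radial mollifier supported in $B_\sigma$, and put $\mathcal E(h)=\int\|h(\cdot+\rho z_1)-h\|_1\,d\rho$. Every vector of length at most $\sigma$ is a sum of at most $2+\sigma/\eps$ vectors of length $\eps$. Rotating this sum and averaging gives
\begin{equation}\label{T}
\|h-h*\eta_\sigma\|_1\le3\sigma\mathcal E(h)/\eps\qquad(\sigma\ge\eps).
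\end{equation}

\noindent{\em Step 1: $a\to0$.} We have $\frac12\mathcal E(\mathbf 1_A)\le V_K(A)-|A|\le C\eps$. Take $\sigma=\eps^{1/4}$ and $h=\mathbf 1_A*\eta_\sigma$. By (\ref{T}), $\|h-\mathbf 1_A\|_1\le C\sigma$. Jensen's inequality and Taylor's formula give
\[
V_K(A)\ge\iint\max_{z\in F}h(t+\rho z)\,dt\,d\rho\ge|A|+w\int|\nabla h|-C\eps^2\sigma^{-2}.
\]
With (\ref{contra}) and Lemma~\ref{steiner}, this yields $\int|\nabla h|\le\Per(B)+o(1)$. By the coarea formula, some set $\{h>\lambda\}$ with $\sqrt\sigma\le\lambda\le1-\sqrt\sigma$ has perimeter at most $\Per(B)+o(1)$. This set differs from $A$ by volume $O(\sqrt\sigma)$. By the stability of the isoperimetric inequality \cite{FMP}, a set whose volume and perimeter tend to those of $B$ is $L^1$-close to a unit ball. Hence $a\to0$.

\medskip\noindent{\em Step 2: tightness at scale $a$.} We claim that
\begin{equation}\label{tight}
\lim_{N\to\infty}\limsup_{j\to\infty}\ a^{-2}\int_{\{m\ge Na\}}|U|\,m=0 .
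\end{equation}

First fix a small $\eta>0$. Let $\beta$ be a Lipschitz cutoff equal to $1$ on $\{m\ge\eta\}$ and to $0$ on $\{m\le\eta/2\}$, and put $h=\beta|U|$. For a placement, let $x_0=t$ and $x_1=t+\rho z_1$. Let $x_*$ be the selected point, and let $\Theta$ be the indicator that the copy meets $A$. If $\beta(x_0)>0$ and $j$ is large, then $\mathbf 1_B$ is constant on the copy, so
\[
|U(x_0)-U(x_1)|\le2\big(\Theta-\mathbf 1_A(x_*)\big)+\sum_{i=0,1}\big(U(x_*)-U(x_i)\big).
\]
Multiply by $\beta(x_0)$ and integrate over placements. The points $x_0,x_1,x_*$ have densities $1,1,H$, and $\beta$ varies by $O(\eps/\eta)$ on a copy. Also $\int_{\{m\ge\eta/4\}}|U|\le4a^2/\eta$. By (\ref{H}) and (\ref{contra}) we get $\mathcal E(h)\le C_\eta\eps a^2$. For fixed $\sigma$ and large $j$ we have $h*\eta_\sigma\le C_\eta a^2\sigma^{-n}\le\frac12$, so (\ref{T}) gives $|\{h=1\}|\le C_\eta\sigma a^2$. Since $\sigma$ is arbitrary,
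\begin{equation}\label{far}
\int_{\{m\ge\eta\}}|U|=o(a^2)\quad\text{for every }\eta>0.
\end{equation}

Now fix $\sigma\le\sigma_0$, and let $Na/4\le t\le\sigma_0\sigma$. The mean of $\int_{\Sp}A_r$ over $r\in[1+t,1+2t]$ is at most $Ca^2/t^2\le C/N^2$. If $N$ is large in terms of $\sigma$, the mean of $k_\sigma(1-A_r)$ over these $r$ is therefore at least $\frac12$ everywhere. Then (\ref{S}) gives
\[
t\,\big|A\cap\{1+3t\le|x|\le1+4t\}\big|\le C\sigma^2D_{[1+t,1+4t]}/\eps .
\]
The same argument inside the ball gives
\[
t\,\big|A^c\cap\{1-4t\le|x|\le1-3t\}\big|\le C\sigma^2D_{[1-4t,1-t]}/\eps .
\]
Sum over a geometric sequence of values of $t$ with ratio $4/3$. The intervals have bounded overlap, so the total is at most $C\sigma^2D/\eps\le C\sigma^2a^2$. Together with (\ref{far}), this proves (\ref{tight}).

\medskip\noindent{\em Step 3: the limit is a graph.} Put $\chi_j(s,\theta)=\mathbf 1_A((1+as)\theta)$. Along a subsequence, $\chi_j$ converges weak-$*$ to some $\chi:\R\times\Sp\to[0,1]$. Let $I=[b,b+t]$ and $I'=[b+2t,b+3t]$ be fixed intervals in the variable $s$. By (\ref{S}) and (\ref{contra}),
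\[
\Big\langle k_\sigma\int_I(1-\chi_j)\,ds,\ \int_{I'}\chi_j\,ds\Big\rangle\le C\sigma^2
\]
for large $j$. The operator $k_\sigma$ is compact, so the same bound holds for $\chi$. Letting $\sigma\to0$, and using all rational $b$ and $t$, we find that $(1-\chi(s,\theta))\chi(s',\theta)=0$ for almost all $\theta$ and $s<s'$. Hence $\chi=\mathbf 1\{s<f(\theta)\}$ for some $f:\Sp\to[-\infty,\infty]$. Since the limit is an indicator, $\chi_j\to\chi$ in $L^1_{\rm loc}$.

We have $\int|U|m=a^2$ and $\int U=0$. Differentiating the integral that defines $\gamma(A)$ at its minimum $y=0$ gives $\int_{\{m<1/2\}}U(x)\,x/|x|\,dx=0$. By (\ref{tight}), these three identities pass to the limit:
\begin{equation}\label{f}
\int_{\Sp}f^2=2,\qquad\int_{\Sp}f=0,\qquad\int_{\Sp}\theta f(\theta)\,d\theta=0 .
\end{equation}

\medskip\noindent{\em Step 4: the second variation.} Fix a smooth function $\phi$ on $\Sp$; constants may now depend on it. Let $\zeta$ be a smooth cutoff supported in $(\frac12,2)$ and equal to $1$ near $1$. For $s\ge\frac12$, replace the reference bodies by
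\[
W_s=\{r\theta:\ r\le s+a\zeta(s)\phi(\theta)\},
\]
and let $\widetilde H$ be the new density. At each boundary point, a modified $W_s$ lies between two tangent balls of radii $s\pm Ca$. The monotonicity of the density, with (\ref{g}) and (\ref{H}), gives
\begin{equation}\label{Ht}
|\widetilde H-g(1)|\le C\eps(a+m).
\end{equation}

We identify the weak limit of $(\widetilde H-g(1))/(wa)$. Fix $s'\in\R$ and a smooth $\xi>0$ on $\Sp$. Apply Lemma~\ref{steiner}, for the set $F$, to the bodies $\{r\le1+\tau_1(s'+\phi)+\tau_2\xi\}$. At $\tau=(a,0)$ this body is $W_{1+as'}$. By (\ref{calib}) and the first variation of perimeter,
\[
\partial_{\tau_2}R(a,0)=\int_{\Sp}(\widetilde H-1-w\mathcal K)\,\xi\,r^{n-1}\,d\theta,
\]
where $\mathcal K$ is the sum of the principal curvatures. This differs by $O(\eps^2a)$ from
\[
\partial_{\tau_2}R(0,0)=\big(g(1)-1-(n-1)w\big)\int\xi=O(\eps^2).
\]
Moreover $\mathcal K=n-1-a(\Delta\phi+(n-1)s)+O(a^2)$ at the boundary point $(1+as)\theta$, where $s=s'+\phi(\theta)$. With the bound (\ref{Ht}), we conclude that on bounded sets of $(s,\theta)$,
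\begin{equation}\label{weak}
\frac{\widetilde H((1+as)\theta)-g(1)}{wa}\ \longrightarrow\ -\Delta\phi(\theta)-(n-1)s\quad\text{weak-}*.
\end{equation}

Next apply Lemma~\ref{steiner} to the bodies $\{r\le1+\tau\phi\}$. The remainder has derivative $(g(1)-1-(n-1)w)\int\phi$ at $\tau=0$. Expanding perimeter and volume to second order, we get
\[
V_F(W_1)-V_F(B)-g(1)(|W_1|-|B|)=\frac{wa^2}2\int\big(|\nabla\phi|^2-(n-1)\phi^2\big)+o(wa^2).
\]
By (\ref{calib}), $V_K(A)\ge V_F(W_1)+\int(\mathbf 1_A-\mathbf 1_{W_1})\widetilde H$. We subtract $V_F(B)$, divide by $wa^2$, and let $j\to\infty$. On bounded ranges of $s$ we use (\ref{weak}) and the strong convergence of $\chi_j$. The rest is controlled by (\ref{tight}) and (\ref{Ht}). In view of (\ref{contra}), the result is
\begin{align*}
0&\ge\frac12\int\big(|\nabla\phi|^2-(n-1)\phi^2\big)+\int_{\Sp}\int_{\phi}^{f}\big(-\Delta\phi-(n-1)s\big)\,ds\,d\theta\\
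&=-\int f\Delta\phi-\frac12\int|\nabla\phi|^2-\frac{n-1}2\int f^2 .
\end{align*}
Let $\phi$ be the projection of $f$ on the spherical harmonics of degree at most $k$. By (\ref{f}), only degrees $l\ge2$ occur, and their eigenvalues $l(l+n-2)$ are at least $2n$. Letting $k\to\infty$ gives $0\ge2n-(n-1)$, a contradiction.\qed

\subsection{Geometric construction for the proof of Theorem~\ref{main}}
Constants may now depend on the law of $\X$. A quantity is \emph{negligible} if it is at most $Ce^{-cu^2}\Psi(u)$ for some $c,C>0$. We write $\varrho$ for a negligible quantity that does not depend on $A$ and may change from line to line. We use the Borell--TIS inequality \cite{AT}: a centered bounded Gaussian family with maximal variance $\sigma^2$ has a supremum that exceeds its mean by $x$ with probability at most $e^{-x^2/2\sigma^2}$. It gives $\Q(B)\le e^{Cu}\Psi(u)$ for large $u$.

\medskip\noindent(i) {\em Two distant peaks.} Fix $\delta',C>0$, and let $S_1,S_2$ be sets of diameter at most $C$. Uniformly in their positions,
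\begin{equation}\label{two}
\PP\big(\exists\,t_i\in S_i:\ |t_1-t_2|\ge\delta',\ Z(t_1)\ge u-C,\ Z(t_2)\ge u-C\big)\le\varrho .
\end{equation}
This is Borell--TIS for $\langle v_1,\X(t_1)\rangle+\langle v_2,\X(t_2)\rangle$, whose variance is bounded away from $4$ by (A2).

\medskip\noindent(ii) {\em Clusters.} Let $E=\{Z\ge u\}$. Fix $\delta\le\min\{1,\eps_*/2\}$ so small that Lemma~\ref{steiner} applies, with $\eps\le\delta$, to the balls of radii in $[\frac14,4]$. A \emph{cluster} is a nonempty compact set $K\subset E$ with $\diam K\le\delta$ and $\operatorname{dist}(K,E\setminus K)>10$. If $n=2$, we also require (B2), with $\kappa$ fixed in the next proof. Distinct clusters are more than $10$ apart. Let $E_2$ be what remains of $E$ when all clusters are removed. By (A1), $E_2$ is a random closed set whose law is invariant under rigid motions. Put
\[
\mathbb Q'(A)=\PP(E_2\cap A\ne\emptyset),\qquad G(r)=\mathbb Q'(B_r).
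\]

\begin{lemma}\label{rest}
$G(4)$ is negligible.
\end{lemma}

\begin{proof}
Let $n\ge3$ and $x\in E_2$. Then $E$ has a point at distance between $\delta/2$ and $11$ from $x$, since otherwise $E\cap B(x,\delta/2)$ would be a cluster. So (\ref{two}) applies.

Let $n=2$. By (A4), for $v\in\mathbb V$ and small $t$,
\[
1-|\Sigma(t)v|^2=\operatorname{Var}\big(\langle v,\X(t)-\X(0)\rangle\,\big|\,\X(t)\big)\ge c|t|^2 .
\]
So $|\Sigma(t)v|$ has a nondegenerate maximum $1$ at $t=0$, and by (A2) it is bounded away from $1$ elsewhere. Suppose that $\X(q+\cdot)/u$ is close enough to $\Sigma(\cdot)v$ in $C^2(B_{20})$. Then $E\cap B(q,20)$ lies in a small disc about $q$, on which the Hessian of $Z/u$ is between $-CI$ and $-cI$. If nonempty, this set is a convex set $K$ of diameter at most $\delta$. On $\partial K$ the gradient of $Z/u$ has length at least $c\diam K$, so the curvature of $\partial K$ is at most $C/\diam K$. By Blaschke's rolling theorem \cite{Sch}, $K$ satisfies (B2), with a $\kappa$ that does not depend on $\delta$. Thus $K$ is a cluster.

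Now fix $\eta'\ll\eta\ll1$. Outside a negligible event, $\|\X\|_{C^1(B_5)}\le Cu$ and $Z\le(1+\eta)u$ on $B_5$. Every point of $E\cap B_4$ is then close to a point $q$ of a fixed finite grid with $Z(q)\ge(1-\eta')u$. The residual $\X(q+\cdot)-\Sigma(\cdot)\X(q)$ is independent of $\X(q)$. Its $C^2(B_{20})$ norm exceeds $\eta u$ with probability at most $Ce^{-c\eta^2u^2}$. For $\eta'$ small enough, it is therefore negligible that this happens together with $Z(q)\ge(1-\eta')u$. In the remaining case the previous paragraph applies, with $v=\X(q)/Z(q)$.
\end{proof}

Let $N(A)$ be the expected number of clusters that meet $A$. By invariance and Campbell's formula, $N(A)=\int V_K(A)\,\nu(dK)$, where $\nu$ is the intensity measure of the clusters centered at their circumcenters. By Lemma~\ref{rest}, for large $u$,
\[
\int\diam K\,d\nu\ge c\int|K|\,d\nu=c\big(\Psi(u)-\PP(0\in E_2)\big)\ge c\Psi(u)/2 .
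\]
Theorem~\ref{geom} now gives
\begin{equation}\label{N}
N(A)\ge N(B)+c\gamma(A)\Psi(u)\qquad(|A|=|B|).
\end{equation}
A set of diameter at most $10$ that meets a cluster meets no other part of $E$. Hence
\begin{equation}\label{split}
\Q(A)=N(A)+\mathbb Q'(A)\qquad(\diam A\le10).
\end{equation}

\noindent(iii) {\em The nearest point of $E_2$.} For a bounded set $S$, the volume $|S+B_r|$ is a concave function of $r^n$ (Kneser's property; see \cite{St}). The same is true of $G(r)$, which is the limit of $\EE|(E_2\cap B_L)+B_r|/|B_L|$ as $L\to\infty$. By stationarity, the point $x_*$ of $E_2$ nearest to the origin is almost surely unique when $E_2\ne\emptyset$. Away from the origin it has the density $g_2(|x|)$, where $g_2(r)=G'(r)/\Per(B_r)$ is nonincreasing and at most $G(r)/|B_r|$.

\begin{lemma}\label{lip}
Under (A3), $|g_2(r)-g_2(1)|\le\varrho\,|r-1|$ for $\frac14\le r\le3$.
\end{lemma}

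\begin{proof}
For small $y$, let $\mathcal D$ be the event that $E_2$ meets $B(y,1)$ but $x_*\notin B(y,1)$. Since $\mathbb Q'(B(y,1))=\mathbb Q'(B)$,
\begin{equation}\label{lune}
\PP(\mathcal D)=\int_{B\triangle B(y,1)}|g_2(|x|)-g_2(1)|\,dx\ge c|y|\big(g_2(1-|y|/4)-g_2(1+|y|/4)\big).
\end{equation}
As $g_2(\frac14)$ is negligible, it suffices to prove $\PP(\mathcal D)\le\varrho|y|^2$ for $0<|y|\le\eta$, with some fixed $\eta>0$. On $\mathcal D$ there is $x'\in E_2\cap B(y,1)$, and $1-|y|\le|x_*|\le|x'|\le1+|y|$.

{\em Case 1: $|x'-x_*|\le\delta/4$.} Put $K_q=E_2\cap B(q,\delta/2)$. For every $q\in B(x_*,\delta/4)$, the event $\mathcal D$ also occurs with $K_q$ in place of $E_2$. For a fixed compact $K$ of diameter at most $\delta$, the measure of the placements with this property is given by the integral in (\ref{lune}), with $g_2(r)$ replaced by $\frac d{dr}V_K(B_r)/\Per(B_r)$. By Lemma~\ref{steiner} it is at most $C|y|^2$. Integrating over $q$ and using invariance, we bound the probability of Case 1 by $C|y|^2\PP(K_0\ne\emptyset)\le\varrho|y|^2$.

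{\em Case 2: $|x'-x_*|>\delta/4$.} Use (A3) with range $\delta/16$, and let $1-\beta=\sup_{|t|\ge\delta/16}\|\Sigma(t)\|$. Take finite $\eta$-nets of $\Sp$ and of $\mathbb V$. No cluster lies within distance $10$ of $x_*$, so $Z(x)<u$ for $|x|<1-|y|$. Hence there are net points $q_1,q_2$ with $|q_1-q_2|\ge\delta/8$, and net points $v_1,v_2$, for which the following event $\Omega$ occurs. For $i=1,2$, with $U_i=B(q_i,3\eta)$:
\begin{itemize}
\item[(1)] $Z<u$ on $U_i\cap\{|x|<1-|y|\}$;
\item[(2)] $\langle v,\X(x)\rangle\ge u$ for some $x\in B(q_i,2\eta)\cap B_{1+|y|}$ and some $v\in\mathbb V\cap B(v_i,\eta)$.
\end{itemize}
There are finitely many choices, so we fix one and bound $\PP(\Omega)$.

Let $\xi_i$ be the average of $\langle v_i,\X\rangle$ against a smooth probability density supported in $U_i$. Put $h_i'(x)=\EE\X'(x)\xi_i$, $h_i''(x)=\EE\X''(x)\xi_i$ and $h_i=h_i'+h_i''$. These functions are smooth. If $\eta$ is small, then for $x\in U_i$ and $v\in\mathbb V\cap B(v_i,\eta)$,
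\begin{equation}\label{dom}
\langle v,h_i(x)\rangle\ge1-\beta/2,\qquad|h_{3-i}(x)|\le1-\beta .
\end{equation}
For integers $k\ge1$, let $\Omega_k$ be the part of $\Omega$ on which
\[
k-1\le\|\X''\|_{C^1(B_2)}+\sup_{U_1\cup U_2}|\X'|<k .
\]
Put $\lambda=4/\beta$, and let $\eta'\le\eta$ be a small constant. For $s\in[0,\eta'/k^2]^2$ define
\[
\X'_s(x)=\X'(x+s_iq_i)+\lambda k\sum_ls_lh_l'(x)\quad(x\in U_i),\qquad\X''_s=\X''+\lambda k\sum_ls_lh_l'',
\]
and $\X_s=\X_s'+\X_s''$. Let $\Omega_{k,s}$ be the event $\Omega_k$ for the pair $(\X'_s,\X''_s)$.

The two translations preserve the joint law of $(\X'|_{U_1\cup U_2},\X'')$, because $\X'$ is stationary and has range $\delta/16$. The added functions form a Cameron--Martin shift with density $\exp(\xi-\frac12\EE\xi^2)$, where $\xi=\lambda k\sum s_l\xi_l$. On $\Omega_k$ we have $|\xi_l|\le k$, so this density is at least $c$. Thus
\begin{equation}\label{qi}
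\PP(\Omega_{k,s})\ge c\,\PP(\Omega_k).
\end{equation}

We claim that the events $\Omega_{k,s}$ are disjoint as $s$ runs over the grid $(4|y|\mathbb Z)^2$. Suppose that two of them occur, for $s\ne s'$. After exchanging $s$ and $s'$ if necessary, some $i$ satisfies $\tau:=s_i'-s_i=\max_l|s_l'-s_l|\ge4|y|$. Take $(x,v)$ from (2) for $\X_s$ and this $i$, and put $x^-=x-\tau q_i$. Then $x^-\in U_i$ and $|x^-|\le|x|-\frac34\tau<1-|y|$. Moreover,
\begin{align*}
\X_{s'}(x^-)-\X_s(x)={}&\big[\X''_s(x^-)-\X''_s(x)\big]+\lambda k\sum_ls_l\big[h_l'(x^-)-h_l'(x)\big]\\
&+\lambda k\sum_l(s_l'-s_l)h_l(x^-).
\end{align*}
If $\eta'$ is small, each of the first two terms has norm at most $k\tau$. By (\ref{dom}), the inner product of the third with $v$ is at least $2k\tau$. Hence $\langle v,\X_{s'}(x^-)\rangle\ge u$, which contradicts (1) for $\X_{s'}$. This proves the claim.

On $\Omega_{k,s}$ we have $\X_s(x)=\X(x+s_iq_i)+O(1)$ for $x\in U_i$. So the original field $Z$ exceeds $u-C$ near both $q_1$ and $q_2$, and $\|\X''\|_{C^1(B_2)}+\sup_{B_2}|\X'|\ge k-C$. By (\ref{two}) and Borell--TIS, the union over $s$ has probability at most $\min\{\varrho,Ce^{-ck^2}\}$. There are at least $c(k^2|y|)^{-2}$ admissible grid points. With (\ref{qi}) we obtain
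\[
\PP(\Omega)\le C|y|^2\sum_{k\ge1}k^4\min\{\varrho,Ce^{-ck^2}\}.
\]
Splitting the sum at $k=u^2$ shows that it is negligible.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Write $\gamma=\gamma(A)$ and $\Psi=\Psi(u)$, and note that $\gamma\le|B|$.

\medskip\noindent{\em Part (a).} Tile $\R^n$ by cubes of diameter $1$, and let $k$ be the number of cubes that meet $A$. Distinct clusters meet distinct cubes, so (\ref{two}) gives $N(A)\le\Q(A)+k^2\varrho$. Let $c_1>0$ be small, and put $k_0=e^{c_1u^2}$.

If $k\le k_0$, then $k^2\varrho$ is negligible, and (a) follows from (\ref{N}), (\ref{split}) for $B$, and Lemma~\ref{rest}. If $k>k_0$, choose $\lceil ck_0\rceil$ points of $A$ at mutual distances at least $1$. The Bonferroni inequality gives $\Q(A)\ge ck_0\Psi-k_0^2\varrho\ge\Q(B)+\Psi$ for large $u$, and (a) holds again. The last assertion of (a) follows from $\Q(B)\ge\Psi$.

\medskip\noindent{\em Part (b).} By (a), we may assume that $\gamma\le Ce^{-cu^2}$. Translate $A$ so that the minimum defining $\gamma$ is attained at $y=0$.

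Suppose first that $A$ contains a point $x\notin B_3$. Put $A'=A\cap B_2$, and let $B_r$ have volume $|A'|$. Then $r^n\ge1-C\gamma$. By (\ref{split}), Theorem~\ref{geom} rescaled to radius $r$, and Kneser's property,
\[
\Q(A')\ge N(A')\ge N(B_r)\ge r^nN(B)\ge\Q(B)-o(\Psi).
\]
In the last step we used $\gamma\,\Q(B)\le Ce^{-cu^2+Cu}\Psi$. By (\ref{two}), adding the point $x$ raises the probability by at least $\Psi-\varrho$. So $\Q(A)\ge\Q(B)+\Psi/2$, which is enough.

Now let $A\subset B_3$. By (\ref{N}) and (\ref{split}), it suffices to show that
\begin{equation}\label{goal}
\mathbb Q'(A)\ge\mathbb Q'(B)-\varrho\gamma .
\end{equation}
Suppose that $E_2$ meets $B_{1/4}$ but misses $A$. Then, for every $y\in B_{1/4}$, the point of $E_2$ nearest to $y$ is within $\frac12$ of $y$ and lies in $B_{3/4}\setminus A$. Integrating over $y$ and using stationarity, we see that this event has probability at most
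\[
G(\tfrac12)\,|B_{3/4}\setminus A|\big/|B_{1/4}|\le\varrho\gamma .
\]
If $E_2$ misses $B_{1/4}$, it meets $A$ whenever $x_*\in A$. Therefore
\[
\mathbb Q'(A)\ge G(\tfrac14)-\varrho\gamma+\int_{A\setminus B_{1/4}}g_2(|x|)\,dx,\qquad
\mathbb Q'(B)=G(\tfrac14)+\int_{B\setminus B_{1/4}}g_2(|x|)\,dx .
\]
Since $|A\setminus B_{1/4}|\ge|B\setminus B_{1/4}|$, replacing $g_2$ by $g_2-g_2(1)$ can only decrease the difference of the two integrals. Lemma~\ref{lip} then gives (\ref{goal}).

Finally, suppose that $\Q(A)=\Q(B)$. Then $\gamma=0$, so $A$ contains a unit ball, which we may take to be $B$. Suppose that $x\in A\setminus B$, and take $v\in\mathbb V$. The function $s\Sigma(\cdot-x)v$ belongs to the Cameron--Martin space of $\X$, and hence to the support of its law. For $s$ slightly larger than $u$, (A2) shows that it lies in the open set $\{Z(x)>u>\max_BZ\}$. This set therefore has positive probability, so $\Q(A)>\Q(B)$. Hence $A=B$.\qed

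\section{Appendix}\label{sec5}
We verify (A3) for the standard rough models. Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

\begin{lemma}\label{decomp}
Let $X$ be a scalar isotropic field with a smooth spectral density $f$. Suppose that, for some $\alpha>0$ and all multi-indices $\beta$,
\[
f\ge c\langle\xi\rangle^{-n-\alpha},\qquad|\partial^\beta f|\le C_\beta\langle\xi\rangle^{-n-\alpha-|\beta|}.
\]
Then $X$ satisfies (A3).
\end{lemma}

\noindent The hypothesis holds for the Mat\'ern densities $c\langle\xi\rangle^{-n-\alpha}$. It also holds for the isotropic stable densities, which correspond to the covariances $e^{-|t|^\alpha}$ with $0<\alpha<2$.

\begin{proof}
The function $\sqrt f$ satisfies derivative bounds of the same type. So its inverse Fourier transform $k$ is smooth away from the origin and decays rapidly, with all its derivatives. Let $k_1$ be $k$ times a smooth radial cutoff that equals $1$ near $0$ and is supported in $B_{\delta/4}$. Then $k-k_1$ is a Schwartz function, so $f-\hat k_1^2$ decays faster than any power.

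By Wendland \cite{We}, there is a compactly supported radial probability density $\omega$ with $c\langle\xi\rangle^{-n-3}\le\hat\omega(\xi)\le C\langle\xi\rangle^{-n-3}$. For $\lambda\ge1$ put
\[
f'(\xi)=\hat k_1(\xi)^2\big(1-\hat\omega(\xi/\lambda)\big)\ge0,\qquad
f''(\xi)=f(\xi)-f'(\xi)=(f-\hat k_1^2)(\xi)+\hat k_1(\xi)^2\hat\omega(\xi/\lambda).
\]
Outside a fixed ball, $f''>0$ for all $\lambda\ge1$, because the last term dominates. Inside that ball, $f'\to0$ uniformly as $\lambda\to\infty$. For large $\lambda$, therefore, both $f'$ and $f''$ are spectral densities, and the covariance of $f'$ is supported in $B_{3\delta/4}$. Since $f''=O(\langle\xi\rangle^{-2n-3})$, the corresponding field has $C^1$ paths.
\end{proof}

\end{document}
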